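\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\k{\mathbf{k}}
\def\Co{\mathrm{H}}
\def\ep{\epsilon}

\begin{document}
\title[Geodesic currents of Reeb flows]{Geodesic currents of Reeb flows and the distance to autonomous contact isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a closed oriented surface of genus at least two. We show that the classical relations between the lengths of shortest closed geodesics on $\Sigma$ need no convexity. Every Reeb flow on $S^*\Sigma$ has a distinguished period in each non-trivial free homotopy class of $\Sigma$. These periods are linear under iteration, obey the cut-and-paste inequalities and, after symmetrization, are the intersection numbers with a geodesic current. For time-periodic positive contact isotopies the inequalities hold up to a universal error. As a consequence we answer a question of Rosen and Zhang: there are fiberwise star-shaped domains in $T^*\Sigma\times S^1$ arbitrarily far from all split domains in the contact Banach--Mazur distance. We also prove that the supremum of the distance to the set of $k$-th powers is exactly $\ln k$, both for this distance and in the metric space of Eliashberg and Polterovich.
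\end{abstract}

\maketitle

\section{Introduction and main results}

How far can a time-dependent flow be from all autonomous ones? In Hofer geometry, Polterovich and Shelukhin \cite{PS} found Hamiltonian diffeomorphisms arbitrarily far from autonomous ones, and from $k$-th powers. In contact geometry the role of Hofer's metric is played by the relative growth of Eliashberg and Polterovich \cite{EP}. Building on \cite{EKP}, Rosen and Zhang \cite{RZ} introduced its counterpart for domains, the contact Banach--Mazur distance. Autonomous isotopies correspond to split domains, and Rosen and Zhang asked whether a domain can be far from all split ones \cite[Section 1.4.1]{RZ}.

Both contact distances compare high iterates only. An obstruction to extracting roots, as in \cite{PS}, is therefore of no direct use: one needs a property of autonomous flows that survives iteration. We find such a property for all Reeb flows on the co-sphere bundle of a surface, and use it to answer the question.

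\subsection{The two distances}
Throughout, $\Sigma=X/\Gamma$ is a closed oriented hyperbolic surface, $X$ is the hyperbolic plane, and $|g|$ is the translation length of $g\in\Gamma$. A \emph{Hamiltonian} is a function $H_t(x,p)$ on $\R\times T^*\Sigma$ which is positively homogeneous of degree one in $p$ and smooth for $p\ne0$. It is \emph{admissible} if it is positive for $p\neq0$ and $1$-periodic in $t$.

An admissible $H$ generates a positive element $f_H\in\widetilde{\rm Cont}_0(S^*\Sigma)$, and defines a fiberwise star-shaped domain
\[ U(H)=\{(x,p,t)\mid H_t(x,p)<1\}\subset T^*\Sigma\times S^1 .\]
All positive elements and all fiberwise star-shaped domains arise in this way. The domain is \emph{split}, that is, of the form $V\times S^1$, exactly when $H$ is autonomous. In that case $H$ generates the Reeb flow of $p\,dx$ on $\partial V$, and every contact form for the canonical co-oriented contact structure of $S^*\Sigma$ occurs. Put $H^{(k)}_t=kH_{kt}$. Then $f_{H^{(k)}}=f_H^k$, and $U(H^{(k)})$ is the rescaled domain $U(H)/k$ of \cite{RZ}.

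We give $T^*\Sigma\times S^1$ the contact form $dt-p\,dx$. (The map $p\mapsto-p$ converts this to the convention of \cite{RZ}, and respects rescalings and split domains.) Write $U\hookrightarrow U'$ if a compactly supported contact isotopy takes $U$ into $U'$. With $k,l$ ranging over $\N$, set
\[ \rho_c(U,U')=\inf\{k/l\mid U/k\hookrightarrow U'/l\},\qquad \rho_\geq(f,f')=\inf\{k/l\mid f^k\geq f'^{\,l}\},\]
where $\geq$ is the partial order of \cite{EP}, see also \cite{CN}. The distances $d_{\rm CBM}$ and $d_\geq$ are the logarithms of $\max\{\rho_c(U,U'),\rho_c(U',U)\}$ and $\max\{\rho_\geq(f,f'),\rho_\geq(f',f)\}$. The metric quotient of $d_\geq$ is the Eliashberg--Polterovich space. A domain $U$ is \emph{squeezable} if $\rho_c(U,U)<1$, and $d_{\rm CBM}$ is a pseudo-metric on the non-squeezable domains \cite{RZ}.

\subsection{The geodesic current of a Reeb flow}
Two non-trivial elements of $\Gamma$ \emph{cross} if their axes meet transversally. They are \emph{parallel} if their axes are disjoint and traverse the common perpendicular in the same direction. A \emph{geodesic current} is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $X$, and $i$ denotes Bonahon's intersection form \cite{Bon}. A current $\mu$ is \emph{filling} if $i(\mu,\nu)>0$ for all $\nu\neq0$.

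\begin{theorem}\label{thm-current}
To each star-shaped domain $V\subset T^*\Sigma$ one can assign a conjugation-invariant function $\ell_V:\Gamma\setminus\{1\}\to(0,\infty)$ with the following properties.
\begin{enumerate}
\item The number $\ell_V(g)$ is the period of a closed, possibly iterated, Reeb orbit on $\partial V$ whose projection lies in the free homotopy class of $g$. If $V$ is the unit co-disk bundle of a Finsler metric, it is the least length in this class.
\item $\ell_V(ab)\leq\ell_V(a)+\ell_V(b)$ if $a,b$ cross, and $\ell_V(ab)\geq\ell_V(a)+\ell_V(b)$ if $a,b$ are parallel.
\item $\ell_V(g^n)=n\,\ell_V(g)$ for all $n\geq1$.
\item There is a unique geodesic current $\mu_V$ such that
\[ \ell_V(g)+\ell_V(g^{-1})=2\,i(\mu_V,g)\quad\text{for all }g\ne1,\]
and it is filling. If $V=-V$, then $\ell_V(g)=i(\mu_V,g)$.
\item $\rho_c(V\times S^1,V'\times S^1)\geq\sup_g\ell_V(g)/\ell_{V'}(g)$. In particular, $V\times S^1\hookrightarrow V'\times S^1$ implies $\ell_V\leq\ell_{V'}$.
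\end{enumerate}
\end{theorem}

For shortest geodesics, (2) and (3) go back to the arguments of Morse \cite{Mor} and Hedlund \cite{Hed}, see also \cite{FHS}: one cuts minimizers at a crossing and reconnects them. The current of a negatively curved metric is due to Bonahon \cite{Bon} and Otal \cite{Ota}. Mart\'inez-Granado and Thurston \cite{MGT} recently treated all symmetric length metrics, by showing that (2) and (3) imply the existence of a current. We use their criterion for (4), and nowhere else.

A general Reeb flow has no minimizers. Its orbits in a given class are found by min-max methods, as in \cite{BPS,Web}, so a selection of periods as in (1) is to be expected. The new point is that the selected periods satisfy (2)--(4) exactly. Results on filling currents thereby become results on Reeb periods. For example, if $V=-V$, the number of simple classes with $\ell_V\leq T$ is asymptotic to a positive multiple of $T^{3|\chi(\Sigma)|}$, by \cite{ES}.

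\subsection{Results on large-scale geometry}
Part (1) of the next theorem answers the question of Rosen and Zhang.

\begin{theorem}\label{thm-far}
No fiberwise star-shaped domain of $T^*\Sigma\times S^1$ is squeezable. Let $d(H,G)$ stand either for $d_{\rm CBM}(U(H),U(G))$ or for $d_\geq(f_H,f_G)$, where $H,G$ are admissible.
\begin{enumerate}
\item There are admissible Hamiltonians $H^N$, $N\in\N$, given by time-periodic Riemannian metrics, such that
\[ \inf_{G\ \text{autonomous}}d(H^N,G)=\tfrac12\ln N+O(1).\]
\item For every $k\in\N$,
\[ \sup_H\,\inf_G\,d(H,G^{(k)})=\ln k.\]
\end{enumerate}
\end{theorem}

Eliashberg and Polterovich observed that $f\mapsto f^k$ acts isometrically on their space \cite[Section 1.7]{EP}. For the circle it is a translation of the real line. By (2), for $S^*\Sigma$ and $k\geq2$ its image is not dense, and the trivial approximation of $f$ by $f^k$ cannot be improved uniformly.

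\subsection{The method}
We define $\ell_H$ for every admissible $H$ by means of the sheaf quantization of Guillermou, Kashiwara and Schapira \cite{GKS}. Sheaves were applied to contact non-squeezing by Chiu \cite{Chi}. The main step, Proposition \ref{prop-surgery}, proves the inequalities of Theorem \ref{thm-current}(2) up to an error which is independent of $H$. The error can be thought of as the time spent waiting at a crossing, and it disappears for autonomous flows.

The two surgeries are those of the Goldman bracket \cite{Gol} and the Turaev cobracket \cite{Tur}. Their use to compare critical levels is modelled on the work of Goresky and Hingston \cite{GH}; see \cite{CHO} for the coproduct in Floer theory. The Hamiltonians $H^N$ are inspired by the egg-beater maps of \cite{PS}. The argument is specific to surfaces, since it needs crossings that no homotopy removes.

\section{Proofs}

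\subsection{Proof of Theorem \ref{thm-current}}
Most of the work is done for time-periodic Hamiltonians, as Theorem \ref{thm-far} requires this generality.

\subsubsection{Sheaves and kernels}
Let $\k=\Z/2$. A sheaf is an object of the locally bounded derived category of sheaves of $\k$-vector spaces, all functors are derived, and $SS$ is the singular support \cite{KS}. We write pull-backs by substituting variables, and restrictions to parameter values by subscripts. Kernels are composed from left to right: $(K\circ K')(x,z)$ is the proper push-forward along $y$ of $K(x,y)\otimes K'(y,z)$. We use the standard estimates for $SS$ recalled in \cite[Section 1]{GKS}.

Call a sheaf $F$ on $Y\times\R$ \emph{increasing} if $R\Gamma(\{y\}\times[a,b];F)\to F_{(y,b)}$ is an isomorphism for all $y$ and $a\leq b$. This holds when the $\R$-component of $SS(F)$ is non-negative \cite[Propositions 3.5.4 and 5.2.3]{KS}. Proper base change and adjunction give the following principle.
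\begin{itemize}
\item[(C)] Let $F$ be a sheaf on $Y\times\R^d$ which is increasing in each of the $d$ variables, and let $P\subset\R^d$ be a box with top vertex $b$. Then each morphism $E\to F_b$ extends uniquely to a morphism $E\boxtimes\k_P\to F|_{Y\times P}$.
\end{itemize}
The same is true for intervals whose endpoints vary continuously over $Y$. Extending the identity of $F_b$ gives the \emph{continuation morphisms} $F_b\to F_a$, $a\in P$. By uniqueness they are transitive, and they commute with pull-back and proper push-forward in $Y$.

Let $H$ be a Hamiltonian and $\Phi_{s,t}$ its flow from time $s$ to time $t$ on $T^*X\setminus0$. By \cite[Theorem 3.7 and Proposition 3.2]{GKS}, applied to $-H_t(x,-p)$, there is a unique sheaf $K=K^H$ on $X^2\times\R^2$ with $K_{s,s}=\k_\Delta$ whose singular support, away from the zero section, lies in
\begin{equation}\label{eq-ss}
\{(x,y,s,t;\,p,-p',-H_s(x,p),H_t(y,p'))\mid (y,p')=\Phi_{s,t}(x,p)\}.
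\end{equation}
It satisfies $K_{r,s}\circ K_{s,t}\cong K_{r,t}$, also in families. For $H=|p|$ and $s\leq t$ it is the constant sheaf on $\{{\rm dist}(x,y)\leq t-s\}$. If $H$ is positive, $K$ is increasing in $t$ and in $-s$. We need four more properties.

\smallskip\noindent\emph{Support.} Suppose that $x\neq y$ and that no trajectory starting over $x$ at time $s$ lies over $y$ at a time between $s$ and $t$. Then $K$ is locally constant along $\{(x,y,s)\}\times[s,t]$, so $K_{s,t}(x,y)=0$. In particular $K_{s,t}$ is supported within bounded distance of the diagonal.

\smallskip\noindent\emph{Rigidity.} Composing with the inverse kernel shows that $R{\rm Hom}(K,K)=\k$ over any convex set of parameters. As $\k=\Z/2$, an isomorphism between two such kernels is unique. This applies to the composition isomorphism, to $K(gx,gy)\cong K(x,y)$ for $g\in\Gamma$, and, for admissible $H$, to $K_{s+1,t+1}\cong K_{s,t}$. These identifications are therefore all compatible, and we use them without comment. In the usual $\infty$-categorical enhancement they are unique up to contractible choice. Hence $K$ and the composition isomorphism descend to the quotients by subgroups of $\Gamma$.

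\smallskip\noindent\emph{Cutting.} The composition isomorphism is adjoint to a morphism
\[ \delta:K_{r,t}(x,z)\to K_{r,s}(x,y)\otimes K_{s,t}(y,z),\]
which induces an isomorphism on cohomology. By rigidity it restricts to the identity where $(y,s)=(x,r)$ and where $(y,s)=(z,t)$.

\smallskip\noindent\emph{Unit.} By \eqref{eq-ss} the push-forward of $K$ along $y$ is locally constant, hence equal to $\k$. So $K$ has a unique non-zero section $u\in\Co^0(X^2\times\R^2;K)$, the \emph{unit}, and $u$ generates $\Co^0(X^2;K_{s,t})$ for all $s,t$. The same holds on the quotients. A morphism between two kernels preserves units if and only if its push-forward along $y$ is non-zero. Thus isomorphisms and continuation morphisms preserve units. Moreover $\delta u=u\otimes u$: the group containing both classes is $\k$, and $u\otimes u$ is non-zero at $r=s=t$.

\subsubsection{The action spectrum}
\begin{dfn}
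Let $H$ be admissible, $g\neq1$ and $T\geq0$. Put $L_{g,T}(x)=K_{0,T}(x,gx)$. We say that $g$ is \emph{realized at time $T$} if the unit restricts to a non-zero class in $\Co^0(X;L_{g,T})$. Let $\ell_H(g)$ be the infimum of such times, and $m_H(g)$ the least such integer. If $U(H)=V\times S^1$, put $\ell_V=\ell_H$.
\end{dfn}

By continuation, an element realized at time $T$ is realized at all later times, so $\ell_H\leq m_H\leq\ell_H+1$. Both functions are conjugation-invariant. Rescaling time gives $\ell_{H^{(k)}}=\ell_H/k$, and $\ell_{H/k}=k\ell_H$ for autonomous $H$.

\begin{lemma}\label{lem-bounds}
\begin{enumerate}
\item If $H\geq G$ are Hamiltonians and $T\geq0$, there is a unit-preserving morphism $K^H_{0,T}\to K^G_{0,T}$.
\item Let $H$ be admissible, and let $Y_t$ be a vector field on $\Sigma$ with $\langle p,Y_t\rangle\leq H_t$. If an integral curve $[0,T]\to\Sigma$ of $Y_t$ is a loop in the class $g$, then $\ell_H(g)\leq T$.
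\item If $g$ is realized at time $T$, then for some $T'\leq T$ a trajectory of $H$ over $[0,T']$ projects to a loop in the class $g$.
\item There is $C=C(H)$ with $|g|/C\leq\ell_H(g)\leq C|g|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $t$-component of the singular support of $K^H_{0,t}\circ K^G_{t,T}$ is a value of $H_t-G_t$. So this family is increasing, and its push-forward along the second space variable is constant. Continuation from $t=T$ to $t=0$ gives (1).

For (2), take $G_t=\langle p,Y_t\rangle$. Its kernel is the constant sheaf on the graph of the flow of $Y_t$. By (1), the unit of $K^H_{0,T}$ is non-zero at some point $(x,gx)$. Part (3) is the support property. Part (4) follows from (2) and (3), since the velocity of a slowly traversed closed geodesic extends to a small time-dependent vector field.
\end{proof}

\subsubsection{Contact invariance}
\begin{prop}\label{prop-inv}
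Let $H,G$ be admissible. If $U(H)\hookrightarrow U(G)$ or $f_H\geq f_G$, then $\ell_H-\ell_G$ is bounded above. Consequently, for all admissible $H,G$,
\begin{equation}\label{eq-lower}
\min\{\rho_c(U(H),U(G)),\ \rho_\geq(f_H,f_G)\}\ \geq\ \limsup_{|g|\to\infty}\frac{\ell_H(g)}{\ell_G(g)}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $f_H\geq f_G$. For each $n$, the elements $f_H^n\geq f_G^n$ are generated by Hamiltonians $H'\geq G'$ \cite[Proposition 1.4.B]{EP}. The kernel at the end of a path depends only on its homotopy class with fixed endpoints, by the version of sheaf quantization with parameters \cite[Remark 3.9]{GKS}. So Lemma \ref{lem-bounds}(1) gives unit-preserving morphisms $K^H_{0,n}\to K^G_{0,n}$, and $m_H\leq m_G$.

Now let $\psi_r$ be a compactly supported contact isotopy with $\psi_1(U(H))\subset U(G)$, constant for $r\leq0$ and for $r\geq1$. Use coordinates $(y,t;\eta,\tau)$ on $T^*(X\times\R)$. Via $p=-\eta/\tau$, the set $\{\tau>0\}$ is the symplectization of $T^*X\times\R$. The isotopy lifts to this set, and extends by the identity to a homogeneous Hamiltonian isotopy of $T^*(X\times\R)\setminus0$. Its Hamiltonian is bounded in absolute value by $C|\tau|$ for some $C\in\N$. Let $\Psi$ be its sheaf quantization. As before, $\Psi$ is supported within bounded distance of the diagonal.

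Consider $E=K^H_{0,t}(x,y)\otimes\k_{\{t\geq0\}}$. The tensor product is non-characteristic, so $SS(E)\subset\{\tau\geq H_t(y,-\eta)\}$, which is the cone over the closure of the lift of $U(H)$. Apply $\Psi$ to $E$ in the variables $(y,t)$. We get a family $F_{t,r}$ of sheaves on $X^2$ with $F_{t,0}=E_t$. If $\rho$ is the covector dual to $r$, then
\[ SS(F)\subset\{|\rho|\leq C\tau\},\qquad SS(F|_{r=1})\subset\{\tau\geq G_t(y,-\eta)\}.\]
By the first inclusion, $F$ is increasing in the two directions $(C,\pm1)$ of the $(t,r)$-plane. So (C) gives transitive morphisms $F_{t',r'}\to F_{t,r}$ for $t'-t\geq C|r'-r|$. By the second inclusion and \eqref{eq-ss}, the family $F_{t,1}\circ K^G_{t,T+C}$ is increasing in $t$. (This composition is non-characteristic because $p'\neq0$ in \eqref{eq-ss}.) For every $T\geq0$ we obtain morphisms
\[ F_{T+2C,0}\to F_{T+C,1}\to F_{C,1}\circ K^G_{C,T+C}\to F_{0,0}\circ K^G_{C,T+C}.\]
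The first term is $K^H_{0,T+2C}$ and the last is $K^G_{0,T}$.

Let $\pi_*$ be the push-forward along the second space variable. Since $\pi_*K^G=\k$, it turns this chain into the continuation of $\pi_*F$ along
\[(T+2C,0)\to(T+C,1)\to(C,1)\to(0,0).\]
By transitivity this is the continuation of $\pi_*E=\k_{\{t\geq0\}}$ from $T+2C$ to $0$, which is an isomorphism. Hence the composite preserves units, and $\ell_H\leq\ell_G+2C$.

Applying the first assertion to $H^{(k)}$ and $G^{(l)}$ gives \eqref{eq-lower}.
\end{proof}

\subsubsection{Surgery}
Fix an admissible $H$ and write $m=m_H$. For $g\neq1$ let $M_g=X/\langle g\rangle$, and let $\theta$ generate $\Co^1(M_g;\k)$. The sheaf $L_{g,T}$ descends to a compactly supported sheaf on this annulus. The next lemma says, informally, that one extra period suffices to move the base point once around a realized loop.

\begin{lemma}\label{lem-rot}
If $g$ is realized at an integer time $A$, then $\theta\cup u\neq0$ in $\Co^1(M_g;L_{g,A+1})$.
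\end{lemma}

\begin{proof}
\emph{Step 1: the continuations $K_{0,A+1}\to K_{0,A}$ and $K_{0,A+1}\to K_{1,A+1}\cong K_{0,A}$ coincide.} The family $K_{0,s}\circ K_{t,A+1}$ over the triangle $0\leq s\leq t\leq A+1$ is increasing in $s$. On the side $s=t$ it is the constant family $K_{0,A+1}$. By (C), this identification extends to a morphism $K_{0,A+1}\to K_{0,s}\circ K_{t,A+1}$ over the triangle. By uniqueness in (C), it is the continuation on each of the sides $t=A+1$ and $s=0$. Along the segment $t=s+1$ the target is the constant family $K_{0,s}\circ K_{s,A}\cong K_{0,A}$. So the morphism is the same at both ends of this segment, as claimed. We denote it by $c$.

\emph{Step 2: $g^*cv=cv$ for all $v\in\Co^0(X;L_{g,A+1})$.} On $X^2\times[0,A]$ put
\[ Q_s(x,y)=K_{0,s}(x,y)\otimes K_{s,A}(y,gx).\]
Its push-forward along $y$ is the constant family $L_{g,A}$. Thus we have isomorphisms $\delta_s:\Co^0(X;L_{g,A})\to\Co^0(X^2;Q_s)$, and for a class $(v_s)$ defined over an interval of values of $s$, the element $\delta_s^{-1}v_s$ does not depend on $s$. The maps $\delta_0^{-1}$ and $\delta_A^{-1}$ are the restrictions to $y=x$ and to $y=gx$.

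For $j=0,\dots,A-1$, define such a class over $s\in[j,j+1]$ as the image of $v$ under
\begin{align*}
L_{g,A+1}(y)&\cong K_{j,j+A+1}(y,gy)\longrightarrow K_{s,s+A}(y,gy)\\
&\xrightarrow{\ \delta\ }K_{s,A}(y,gx)\otimes K_{A,s+A}(gx,gy)\cong Q_s(x,y).
\end{align*}
Here the first arrow is the continuation over the box $[j,j+1]\times[j+A,j+A+1]$. By Step 1 it equals $c$ both at $s=j$ and at $s=j+1$. So the classes for adjacent intervals agree at their common endpoint, and $\delta_0^{-1}v_0=\delta_A^{-1}v_A$. The left side is $cv$ and the right side is $g^*cv$.

\emph{Step 3.} The infinite cyclic covering $X\to M_g$ gives the exact sequence
\begin{equation}\label{eq-wang}
\Co^0(X;L_{g,T})\xrightarrow{g^*-1}\Co^0(X;L_{g,T})\to\Co^1(M_g;L_{g,T}),
\end{equation}
whose second map sends $u$ to $\theta\cup u$. If $\theta\cup u=0$ for $T=A+1$, then $u=g^*v-v$ for some $v$. Applying $c$ and Step 2, we find $u=0$ at time $A$. This contradicts the hypothesis.
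\end{proof}

We will use the following observation twice. Let $D$ be a closed submanifold of codimension two in a manifold $W$, disjoint from a closed set $\partial$. Its Thom class $[D]\in\Co^2(W,\partial;\k)$ factors through $\k_W\to\k_D$. Hence, for any sheaf $Q$ and any $v\in\Co^0(W;Q)$,
\begin{equation}\label{eq-thom}
[D]\cup v\neq0\ \text{ in }\Co^2(W,\partial;Q)\quad\Longrightarrow\quad v|_D\neq0 .
\end{equation}

\begin{prop}\label{prop-surgery}
For every admissible $H$,
\begin{align*}
\ell_H(ab)&\leq\ell_H(a)+\ell_H(b)+4&&\text{if $a,b$ cross,}\\
\ell_H(a)+\ell_H(b)&\leq\ell_H(ab)+4&&\text{if $a,b$ are parallel.}
\end{align*}
\end{prop}

\begin{proof}
It suffices to prove these inequalities for $m$, with $2$ in place of $4$.

\emph{The crossing case.} Let $A=m(a)+1$ and $B=m(b)+1$. By Lemma \ref{lem-rot} and the K\"unneth formula,
\[ (\theta\times\theta)\cup(u\times u)\neq0\quad\text{in }\Co^2(M_a\times M_b;L_{a,A}\boxtimes L_{b,B}).\]
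The diagonal map $X\to M_a\times M_b$ is injective because $\langle a\rangle\cap\langle b\rangle=\{1\}$. It is proper because the axes have no common endpoint. Let $D$ be its image. The product of the two core geodesics generates $\Co_2(M_a\times M_b;\k)$, and it meets $D$ transversally at one point, the crossing of the axes. So $[D]=\theta\times\theta$. By \eqref{eq-thom}, $u\otimes u$ is a non-zero section over $X$ of
\[ K_{0,A}(x,ax)\otimes K_{0,B}(x,bx)\cong K_{0,A}(x,ax)\otimes K_{A,A+B}(ax,abx).\]
This section is the image under $\delta$ of the unit of $L_{ab,A+B}$. Hence $m(ab)\leq A+B$.

\emph{The parallel case.} Let $g=ab$, $T=m(g)+1$ and $I=[0,T]$. On $W=(X^2/\langle g\rangle)\times I$ consider
\[ Q=K_{0,s}(x,y)\otimes K_{s,T}(y,gx),\qquad v=u\otimes u.\]
For $h\in\Gamma$ let $D_h\subset X^2/\langle g\rangle$ be the image of $\{y=hx\}$. Put $\partial=(D_1\times\{0\})\cup(D_g\times\{T\})$. The projection $(x,y,s)\mapsto(x,s)$ identifies $\Co^*(W,\partial;\k)$ with the cohomology of $M_g\times(I,\partial I)$. So $\Co^2(W,\partial;\k)=\k$ is generated by $\iota\cup\theta$, where $\iota$ generates $\Co^1(I,\partial I;\k)$.

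Over $\partial I$ the sheaf $Q$ is supported on $\partial$, and its push-forward along $y$ is the constant family $L_{g,T}$. Therefore $\Co^2(W,\partial;Q)\cong\Co^1(M_g;L_{g,T})$, with $\iota\cup\theta\cup v$ corresponding to $\theta\cup u$. By Lemma \ref{lem-rot} this class is non-zero.

The elements $g^jag^{-j}$, $j\in\Z$, are distinct from each other and from $1$ and $g$. So $D_a$ is a properly embedded copy of $X$, and $D=D_a\times I$ misses $\partial$. Let $\sigma$ be the unit-speed axis of $g$. The annulus
\[ (r,s)\mapsto\big(\sigma(r),\sigma(r+|g|s/T),s\big),\qquad r\in\R/|g|\Z,\quad s\in I,\]
is a cycle in $(W,\partial)$. By Lemma \ref{lem-hyp}(1) it meets $D$ transversally at exactly one point. Hence $[D]=\iota\cup\theta$. By \eqref{eq-thom},
\begin{equation}\label{eq-eight}
u\otimes u\neq0\quad\text{in }\Co^0\big(X\times I;\,K_{0,s}(x,ax)\otimes K_{s,T}(x,bx)\big).
\end{equation}

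Suppose that $m(a)+m(b)\geq T+2$. Choose an integer $j\in I$ with $j<m(a)$ and $T-j<m(b)$. By continuation from $K_{0,j}$, the first factor $u$ in \eqref{eq-eight} vanishes on $X\times[0,j]$. By continuation from $K_{j,T}\cong K_{0,T-j}$, the second vanishes on $X\times[j,T]$. So the two factors lift to sections of the extensions by zero from $\{s>j\}$ and from $\{s<j\}$. The tensor product of these two sheaves is zero, which contradicts \eqref{eq-eight}. Thus $m(a)+m(b)\leq T+1=m(ab)+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-current}]
Let $V=\{H<1\}$ with $H$ autonomous, and write $\ell=\ell_V$. Every $H/k$ is admissible, and $\ell_{H/k}=k\ell$. Applying Proposition \ref{prop-surgery} to $H/k$ and letting $k\to\infty$ proves (2).

For (1), consider the classes $\theta\cup u\in\Co^1(M_g;L_{g,T})$ as $T>0$ varies. They vanish for $T<\ell(g)$ by \eqref{eq-wang}. They are non-zero for $T>\ell(g)$, by Lemma \ref{lem-rot} for $H/k$ with $k$ large, and continuation. So the push-forward of the family $L_{g,T}$ along $M_g$ is not locally constant at $T=\ell(g)$. This push-forward is proper, and the restriction of $K_{0,T}$ to $\{y=gx\}$ is non-characteristic as a family in $T$, because $H>0$. Hence \eqref{eq-ss} gives $p\ne0$ and $x$ with $\Phi_{0,\ell(g)}(x,p)=g\cdot(x,p)$. This is the required orbit. If $H$ is dual to a Finsler metric, its trajectories project to unit-speed curves, so Lemma \ref{lem-bounds}(3) bounds $\ell(g)$ below by the least length. Lemma \ref{lem-bounds}(2), applied to a shortest loop traversed at speed slightly below one, gives the opposite bound.

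For (3), take $h,q$ from Lemma \ref{lem-hyp}(3). By Lemma \ref{lem-hyp}(2), for all $n\geq0$ every positive power of $g$ crosses $g^nh$ and is parallel to $g^nhq$. Let $j,k\geq1$, and let $n$ be a large multiple of $jk$. Repeated use of (2) gives
\[ \frac nj\,\ell(g^j)\leq\ell(g^nhq)\leq\ell(g^nh)+\ell(q)\leq\frac nk\,\ell(g^k)+\ell(h)+\ell(q).\]
As $n\to\infty$ we get $\ell(g^j)/j\leq\ell(g^k)/k$. Since $j,k$ are arbitrary, (3) follows.

For (4) we quote \cite[Theorem A$'$]{MGT}: \emph{if a conjugation-invariant function $\ell:\Gamma\to\R$ satisfies the relations in \textup{(2)} and \textup{(3)}, then there is a geodesic current $\mu$ with $i(\mu,g)=\frac12(\ell(g)+\ell(g^{-1}))$ for all $g$.} We apply it with $\ell(1)=0$. The current is unique by \cite[Th\'eor\`eme 2]{Ota}. It is filling by Lemma \ref{lem-bounds}(4), since weighted closed geodesics are dense among currents and $i$ is continuous \cite{Bon}. If $V=-V$, uniqueness of the kernel gives $K_{0,T}(x,y)\cong K_{0,T}(y,x)$, and so $\ell(g)=\ell(g^{-1})$.

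Finally, (5) follows from (3) and \eqref{eq-lower}, evaluated along the powers of $g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-far}}
Choose simple closed geodesics $\alpha,\beta$ meeting at exactly one point $o$, and regard them as elements of $\Gamma=\pi_1(\Sigma,o)$. For $j\geq1$ put
\[ v_j=\alpha^{2j}\beta^{2j},\qquad w_j=(\alpha\beta)^j(\beta\alpha)^j.\]
These words consist of the same letters, but $w_j$ switches between $\alpha$ and $\beta$ much more often. The first lemma bounds the cost of switching.

\begin{lemma}\label{lem-switch}
For every admissible $G$ and all $j,k\geq1$,
\[ \ell_{G^{(k)}}(w_j)\leq\ell_{G^{(k)}}(v_j)+8j/k.\]
\end{lemma}

\begin{proof}
As $\ell_{G^{(k)}}=\ell_G/k$, we may take $k=1$. Write $\ell=\ell_G$. By Lemma \ref{lem-hyp}(4), $v_1$ is parallel to $\beta^{2j}\alpha^{2j}$. The latter is conjugate to $v_j$, and their product is conjugate to $v_{j+1}$. Proposition \ref{prop-surgery} gives $\ell(v_1)+\ell(v_j)\leq\ell(v_{j+1})+4$. Hence $j\ell(v_1)\leq\ell(v_j)+4j$.

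Likewise $(\beta\alpha)^j(\alpha\beta)^j$, a conjugate of $w_j$, crosses $w_1=\alpha\beta\beta\alpha$, a conjugate of $v_1$. Their product is conjugate to $w_{j+1}$. So $\ell(w_{j+1})\leq\ell(w_j)+\ell(v_1)+4$, and $\ell(w_j)\leq j\ell(v_1)+4j$. The two estimates together prove the lemma.
\end{proof}

We next define $H^N$. Fix $\ep>0$ such that the $2\ep$-neighborhoods of $\alpha$ and $\beta$ are embedded collars. Let $Z_\alpha$ be a vector field supported in the $\ep$-collar of $\alpha$, tangent to the curves equidistant from $\alpha$, whose flow runs once around $\alpha$ in unit time. Define $Z_\beta$ in the same way. Let $\chi_1,\chi_2\geq0$ be smooth functions on $\R/\Z$ with integral one, supported in $(0,\frac12)$ and $(\frac12,1)$ respectively. Put
\[ Z_t=N\big(\chi_1(t)Z_\alpha+\chi_2(t)Z_\beta\big),\qquad H^N_t=\sqrt{\langle p,Z_t\rangle^2+\ep^2|p|^2}.\]
Thus travel is fast along $\alpha$ and along $\beta$, but never along both at once.

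\begin{lemma}\label{lem-model}
There is $c>0$, independent of $N$ and $j$, such that
\[ \ell_{H^N}(v_j)\leq4j/N+2,\qquad \ell_{H^N}(w_j)\geq cj-1.\]
\end{lemma}

\begin{proof}
We have $\langle p,\kappa(t)Z_t\rangle\leq H^N_t$ whenever $0\leq\kappa\leq1$. With $\kappa$ constant on each half-period, the flow of $\kappa Z$ can carry $o$ around $\alpha$ exactly $2j$ times in $\lceil2j/N\rceil$ periods, and then do the same with $\beta$. Lemma \ref{lem-bounds}(2) gives the first bound.

Extend $\alpha,\beta$ to standard generators $\alpha,\beta,\alpha_2,\beta_2,\dots$ of $\Gamma$. Sending $\alpha_2\mapsto\beta$, $\beta_2\mapsto\alpha$ and the later generators to $1$ defines a retraction onto the free group $\langle\alpha,\beta\rangle$. Let $\|g\|$ be the least number of powers of $\alpha$ or $\beta$ whose product is the image of $g$. This function is subadditive, and it is at least $4j-2\geq2j$ on every conjugate of $w_j$.

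The velocity of a projected trajectory of $H^N$ is a multiple of $Z_t$ plus a vector of length at most $\ep$. So within a half-period the trajectory either has length at most $\ep$ or stays in one of the two $2\ep$-collars. Close up such a piece by shortest paths to $o$. The resulting element is $h\alpha^nh'$ or $h\beta^nh'$, with $n\in\Z$ and $h,h'$ in a finite set independent of $N$. Its norm is therefore at most a constant $C_0$. If $w_j$ is realized at time $T$, Lemma \ref{lem-bounds}(3) now gives $2j\leq C_0(2T+1)$. This is the second bound, with $c=1/C_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-far}]
Taking $G=H$ in \eqref{eq-lower} shows that no domain is squeezable. So in both cases $d$ is a pseudo-metric.

Let $G$ be admissible and $d(H^N,G^{(k)})=\ln R$. By \eqref{eq-lower} and Lemma \ref{lem-model},
\[ \liminf_{j\to\infty}\frac{\ell_{G^{(k)}}(w_j)}j\geq\frac cR,\qquad \limsup_{j\to\infty}\frac{\ell_{G^{(k)}}(v_j)}j\leq\frac{4R}N.\]
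Lemma \ref{lem-switch} then gives $c/R\leq4R/N+8/k$. Hence
\begin{equation}\label{eq-R}
R\geq\min\big\{\sqrt{cN/8},\ ck/16\big\}.
\end{equation}

An autonomous $G$ equals $(G/k)^{(k)}$ for every $k$. Letting $k\to\infty$ in \eqref{eq-R} gives the lower bound in (1). For the upper bound take $G=\sqrt N\,|p|$, and use $\ep|p|\leq H^N_t\leq CN|p|$.

Let $D(k)$ be the left side of (2). Clearly $d(H,H^{(k)})\leq\ln k$, so $D(k)\leq\ln k$. Letting $N\to\infty$ in \eqref{eq-R} gives $D(k)\geq\ln k+\ln(c/16)$.

It remains to remove the constant. We have $d(H^{(k)},G^{(k)})\leq d(H,G)$. For $d_\geq$ this follows by raising inequalities to the $k$-th power. For $d_{\rm CBM}$ it follows by lifting isotopies through the contact covering $(x,p,t)\mapsto(x,kp,kt)$. Therefore, for all admissible $H,G,G'$,
\[ d(H,G'^{(kl)})\leq d(H,G^{(k)})+d(G,G'^{(l)}),\]
and so $D(kl)\leq D(k)+D(l)$. It follows that
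\[ D(k)\geq\frac{D(k^n)}n\geq\ln k+\frac{\ln(c/16)}n\]
for every $n$. Hence $D(k)=\ln k$.
\end{proof}

\section{Appendix}
We collect the elementary hyperbolic geometry used above. Write $g^-$ and $g^+$ for the repelling and attracting fixed points of $g$. Two elements $a,b$ are parallel exactly when $a^-,a^+,b^+,b^-$ are distinct and cyclically ordered.

\begin{lemma}\label{lem-hyp}
\begin{enumerate}
\item Let $a,b$ be parallel, and let $\sigma$ be the unit-speed axis of $g=ab$. Then $a\sigma$ and $\sigma$ cross transversally, and the unique solution of $a\sigma(r)=\sigma(r')$ satisfies $0<r'-r<|g|$.
\item If $a,b$ cross, so do $a,ab$. If $a,b$ are parallel, so are $a,ab$.
\item For each $g\neq1$ there are $h,q\in\Gamma$ such that $h$ crosses $g$, $hq$ is parallel to $g$, and $q$ crosses $g^nh$ for all large $n$.
\item Among words in positive powers of $\alpha$ and $\beta$, a word $\alpha\cdots\alpha$ crosses a word $\beta\cdots\beta$, and a word $\alpha\cdots\beta$ is parallel to a word $\beta\cdots\alpha$.
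\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $a=R_1R_0$ and $b=R_0R_2$, where $R_n$ is the reflection in a line $P_n$, and $P_0$ is the common perpendicular of the two axes. Since $a,b$ are parallel, $P_0$ separates $P_1$ from $P_2$. The axis $\sigma$ of $g=R_1R_2$ is the common perpendicular from $P_2$ to $P_1$, so it meets $P_0$ at a point $x$ between them. Then $ax=R_1x$ lies on $\sigma$, ahead of $x$ by $2\,{\rm dist}(x,P_1)<2\,{\rm dist}(P_2,P_1)=|g|$. Finally $a\sigma\neq\sigma$, since otherwise $a$ and $b$ would have the same axis.

(2) In the parallel case, the axes of $a$ and $ab$ are distinct and traverse $P_1$ perpendicularly in the same direction. In the crossing case, write $a=J_1J_0$ and $b=J_0J_2$ with half-turns $J_n$, where $J_0$ is centered at the crossing. The axes of $a$ and $ab=J_1J_2$ are distinct, and both pass through the center of $J_1$.

(3) In the upper half-plane let $g^-=0$ and $g^+=\infty$. Pairs of fixed points of elements of $\Gamma$ are dense in $(\partial X)^2$. Choose $h$ with $h^-<0<h^+$, so that $h^{-1}(\infty)<h^{-1}(0)<0$. The axes of $g^nh$ converge to the vertical line over $h^{-1}(0)$. Pick $y>1$ so large that $h^{-1}(y)<h^{-1}(0)$, and pick $q_0$ with $q_0^-$ close to $1$ and $q_0^+$ close to $h^{-1}(y)$. The axis of $q_0$ crosses that vertical line. As $n\to\infty$, the axis of $hq_0^n$ converges to the geodesic from $q_0^-$ to $hq_0^+$. This is close to the geodesic from $1$ to $y$, so it is parallel to the axis of $g$. Take for $q$ a large power of $q_0$.

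(4) A neighborhood of $\alpha\cup\beta$ is a one-holed torus with essential boundary. So the preimage of $\alpha\cup\beta$ contains the Cayley tree of $\langle\alpha,\beta\rangle$, quasi-isometrically embedded in $X$. The four branches at the base vertex come in the cyclic order $\alpha,\beta,\alpha^{-1},\beta^{-1}$, and their limit sets lie in four disjoint arcs in the same order. For a positive word $w$, the point $w^+$ lies in the arc of its first letter, and $w^-$ lies in the arc of the inverse of its last letter. Both assertions follow.
\end{proof}

\end{document}
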